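\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Hb}{\overline{\mathrm{H}}}
\newcommand{\Hh}{\widehat{\mathrm{H}}}
\newcommand{\Mb}{\overline{\mathrm{M}}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\Kod}{Kod}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Canonical forms on the moduli of hyperelliptic curves]{Canonical forms and the Kodaira dimension of the moduli of pointed hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

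\begin{abstract}
We give a short proof of the theorem of Barros and Mullane that the moduli space of $n$-pointed hyperelliptic curves of genus $g\geq2$ has Kodaira dimension $4g+3$ for $n=4g+6$ and is of general type for larger $n$. For $n=4g+6$ we write down holomorphic forms of top degree, whose regularity comes down to completing a square. The canonical map is then the projection to $\M_{0,n}$, with Calabi--Yau intersections of quadrics as fibres. Multiplication by quadratic differentials handles all larger $n$. The proof uses no divisor class computations and no analysis of singularities, and it also applies when the Weierstrass points are ordered.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To bound the Kodaira dimension of a variety from below, one has to produce pluricanonical forms on a smooth projective model. Moduli spaces of curves seldom come with such a model. Since the work of Harris and Mumford \cite{HM} on $\Mb_g$, continued by Logan \cite{Lo} for $\Mb_{g,n}$, the problem has usually been divided in two. One finds an effective expression for the canonical class of a singular modular compactification, and one studies the singularities closely enough to lift forms to a resolution.

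This paper concerns the closure $\Hb_{g,n}\subset\Mb_{g,n}$ of the locus of $n$-pointed hyperelliptic curves, a variety of dimension $2g-1+n$. It is uniruled for $n\leq 4g+5$ by results of Benzo \cite{Be} and Agostini--Barros \cite{AB}. Schwarz showed that its canonical class is effective for $n\geq4g+6$ and big for $n\geq 4g+7$, see \cite{Sch} and her appendix to \cite{BM}. The Kodaira dimension was determined by Barros and Mullane, and our purpose is to give an elementary proof of their result.

\begin{theorem}[{\cite[Thm.~1.1]{BM}}]\label{thm1}
Let $g\geq2$. Then $\Kod(\Hb_{g,4g+6})=4g+3$, and $\Hb_{g,n}$ is of general type for every $n\geq 4g+7$.
\end{theorem}

A few more lines give their classification for the cover $\Hh_{g,n}\to\Hb_{g,n}$ on which the $2g+2$ Weierstrass points are ordered.

\begin{theorem}[\cite{BM}]\label{thm2}
Let $g\geq2$. Then $\Kod(\Hh_{g,n})=-\infty$ for $n\leq3$, $\Kod(\Hh_{g,4})=1$, and $\Hh_{g,n}$ is of general type for every $n\geq5$.
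\end{theorem}

The proof in \cite{BM}, the only one we know of, carries out the two steps above on a Hurwitz space of pointed admissible double covers. The canonical class is computed and then rewritten using Keel's relations, and the signs of its coefficients are checked case by case. The upper bound for $n=4g+6$ comes from the splittings of a nef curve class. Finally, the non-canonical singularities are classified by the Reid--Tai criterion, and forms are extended across them by the method of \cite{HM}. We need none of these steps. The results of \cite{BM} on singularities and effective cones have their own interest and are not reproved here.

Our starting point is to look for \emph{canonical} forms rather than pluricanonical ones. A canonical form is regular exactly when it is square integrable, and this can be tested on any finite cover. Write a pointed curve as $y^2=f(x)$ with marked points $(x_i,y_i)$. For $n=4g+6$ our forms are
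\[
\frac{P(x_1,\ldots,x_n)}{y_1\cdots y_n}\;df_1\wedge\dots\wedge df_{2g+2}\wedge dx_4\wedge\dots\wedge dx_n,
\]
where the $f_j$ are the coefficients of $f$. The polynomial $P$ follows the decomposition $n=g+g+g+g+6$: it is a product of four Vandermonde determinants of size $g$ and an invariant of the remaining six points. The square of the form can be read on the smooth variety $\Mb_{0,2g+2+n}$, where completing a square shows that its poles are at most simple. As $P$ varies, every cross-ratio of the $x_i$ appears as a quotient of two such forms. Together with a description of the fibres of the map to $\M_{0,n}$, this gives a more precise version of the intermediate case.

\begin{theorem}\label{thm3}
Let $g\geq2$ and $n=4g+6$. For every $m\geq1$, the $m$-canonical map of a smooth projective model of $\Hb_{g,n}$ is birationally equivalent to the map $\Hb_{g,n}\dashrightarrow\M_{0,n}$ given by $(x_1,\ldots,x_n)$. Its general fibre is birational to a smooth complete intersection of $2g+3$ quadrics in $\pp^{4g+5}$.
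\end{theorem}

For larger $n$ we show that a single nonzero pluricanonical form on $\Hb_{g,n}$ forces $\Hb_{g,n+1}$ to be of general type. We multiply the form by quadratic differentials in the new point. These are products of two logarithmic differentials, and for that reason they create no poles along degenerate fibres.

Several ingredients have a history. The map to $\M_{0,n}$ is already behind both bounds in \cite{BM}. A Vandermonde factor of $P$ is the determinant of the holomorphic differentials at $g$ points, whose vanishing defines the divisor of Logan \cite{Lo} used by Schwarz. For $g=2$ the canonical forms on $\Mb_{2,14}$ are known through modular forms, see \cite{CLPW}. Orders of forms along the boundary of $\Mb_{0,N}$ are familiar from period and Koba--Nielsen integrals, cf.~\cite{Br}. Diagonal complete intersections parameterising curves with points of prescribed $x$-coordinates occur in arithmetic work of Yamagishi \cite{Ya} and Salami \cite{Sa}, and their relation to products of curves goes back to Terasoma \cite{Te}. That positivity of the relative dualising sheaf makes the passage to general type abrupt is pointed out in the introduction of \cite{BM}, following \cite{BM2}; Section~\ref{sec:add} is an explicit form of this principle. What we believe to be new is the construction of the canonical forms in every genus, and the resulting proof.

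\subsection*{Outline}
Section~\ref{sec:covers} introduces coordinates and describes the fibres over $\M_{0,n}$. The canonical forms are constructed in Section~\ref{sec:forms}, and Section~\ref{sec:add} passes from $n$ to $n+1$ points. The three theorems are deduced in Section~\ref{sec:kod}.

\subsection*{Conventions}
The ground field is $\cc$. Throughout, $g\geq2$ and $r=2g+2$. A rational $m$-canonical form on a variety $X$ is \emph{regular} if it has no poles on one, hence any, smooth projective model. We say \emph{canonical form} when $m=1$. The quotients of regular $m$-canonical forms generate a subfield $F_m(X)\subset\cc(X)$, the function field of the image of the $m$-canonical map. We put $F(X)=\bigcup_m F_m(X)$. If $X$ has a nonzero regular pluricanonical form, then $\Kod(X)$ is the transcendence degree of $F(X)$ over $\cc$.

We use that $\Mb_{0,N}$ is smooth and projective, and that its boundary is a normal crossing divisor \cite{Kn}. The components $\delta_S=\delta_{S^c}$ are indexed by the sets $S$ of markings with $2\leq|S|\leq N-2$, and $\delta_S$ is the locus where the points of $S$ come together.

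\section{Pointed double covers and intersections of quadrics}\label{sec:covers}

Let $n\geq3$ and fix three distinct numbers $x_1,x_2,x_3\in\cc$. A general pointed hyperelliptic curve $(C,p_1,\ldots,p_n)$ has a unique map $x:C\to\pp^1$ of degree two with $x(p_i)=x_i$ for $i=1,2,3$. The points $x_i=x(p_i)$ for $1\leq i\leq n$ and the branch points $w_1,\ldots,w_r$ are finite and distinct, and $C$ has the equation
\[
y^2=f(x)=\prod_{j=1}^r(x-w_j)=x^r+f_1x^{r-1}+\dots+f_r,
\]
where the function $y$ is unique up to sign. Put $y_i=y(p_i)$. A dense open subset of $\Hb_{g,n}$ is thus parameterised by the data
\begin{equation}\label{eq:coordinates}
f_1,\ldots,f_r,\qquad x_4,\ldots,x_n,\qquad \pm(y_1,\ldots,y_n)\quad\text{with}\quad y_i^2=f(x_i).
\end{equation}
For $\Hh_{g,n}$ one replaces the $f_j$ by the $w_j$. Note that $y_1\cdots y_n$ is a rational function on both spaces when $n$ is even.

Forgetting the order of the $w_j$, or forgetting the $y_i$, gives dominant generically finite maps
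\begin{equation}\label{eq:correspondence}
\Hb_{g,n}\longleftarrow\Hh_{g,n}\dashrightarrow\Mb_{0,n+r}.
\end{equation}
Keeping only the $x_i$ gives dominant maps $\rho:\Hb_{g,n}\dashrightarrow\M_{0,n}$ and $\hat\rho:\Hh_{g,n}\dashrightarrow\M_{0,n}$. To describe their fibres, fix distinct $x_1,\ldots,x_n\in\cc$. For $1\leq k\leq n-1$ let $L_k\subset\cc^n$ be the $(k+1)$-dimensional space of vectors $(h(x_1),\ldots,h(x_n))$ with $h$ a polynomial of degree at most $k$, and set
\[
V_k=\left\{[y_1:\dots:y_n]\in\pp^{n-1}\;\middle|\;(y_1^2,\ldots,y_n^2)\in L_k\right\}.
\]

\begin{lemma}\label{lem:quadrics}
The variety $V_k$ is a smooth connected complete intersection of $n-k-1$ quadrics, with canonical bundle $\mathcal{O}(n-2k-2)$.
\end{lemma}

\begin{proof}
Let $[y]\in V_k$ and $Z=\{i\mid y_i=0\}$. A nonzero polynomial of degree at most $k$ has at most $k$ roots, so $|Z|\leq k$. By interpolation, the projection $\cc^n\to\cc^Z$ is surjective on $L_k$. Its kernel is the image of the differential at $y$ of the coordinatewise squaring map, so this map is transverse to $L_k$ at $y$. Hence $V_k$ is a smooth complete intersection. It is connected because its dimension $k$ is positive, and adjunction gives the canonical bundle $\mathcal{O}(2(n-k-1)-n)$.
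\end{proof}

\begin{proposition}\label{prop:fibres}
For $n\geq r+1$ the general fibre of $\rho$ is birational to $V_r$. For $n\geq3$ the general fibre of $\hat\rho$ is irreducible, and receives a dominant generically finite rational map from $(V_1)^r$.
\end{proposition}

\begin{proof}
A general point of $V_r$ corresponds to a polynomial of degree $r$ with distinct roots. Making the polynomial monic fixes the vector $y$ up to sign, and we recover the data \eqref{eq:coordinates}.

In the same way, a general point of $V_1$ is a number $w$ together with a choice of square roots $\pm(\sqrt{x_1-w},\ldots,\sqrt{x_n-w})$. Given $r$ such points, with parameters $w_1,\ldots,w_r$, their coordinatewise product is a vector $\pm y$ with $y_i^2=\prod_j(x_i-w_j)$. Every such $(w_1,\ldots,w_r,\pm y)$ is obtained, and in finitely many ways.
\end{proof}

\section{Canonical forms}\label{sec:forms}

We begin with two standard lemmas, and include their proofs.

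\begin{lemma}\label{lem:L2}
Let $X$ and $M$ be smooth projective varieties, and let $Z\dashrightarrow X$ and $Z\dashrightarrow M$ be dominant and generically finite. Let $\omega$ be a rational canonical form on $X$. Let $\theta$ be a rational $2$-canonical form on $M$ whose poles are simple and lie on a normal crossing divisor. If $\omega^{\otimes2}$ and $\theta$ have the same pullback to $Z$, then $\omega$ is regular.
\end{lemma}

\begin{proof}
A $2$-canonical form $h\,(dt_1\wedge\dots\wedge dt_k)^{\otimes2}$ defines a measure, namely $|h|$ times Lebesgue measure, which does not depend on the coordinates. Pulling back by a generically finite map multiplies the total mass by the degree. The mass of $\theta$ is finite, since $M$ is compact and $|t_1\cdots t_k|^{-1}$ is integrable on a polydisc. So the mass of $\omega^{\otimes2}$ is finite. As $|t|^{-2}$ is not integrable on a disc, $\omega$ cannot have a pole along a divisor.
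\end{proof}

In the next lemma $z_1,z_2,z_3\in\cc$ are fixed and distinct, so that $z_4,\ldots,z_N$ are birational coordinates on $\M_{0,N}$.

\begin{lemma}\label{lem:order}
Let $e_{ij}=e_{ji}$ be integers with $\sum_{j\neq i}e_{ij}=-4$ for all $1\leq i\leq N$. Then
\[
\theta=\prod_{i<j}(z_i-z_j)^{e_{ij}}\,(dz_4\wedge\dots\wedge dz_N)^{\otimes2}
\]
has no poles on $\M_{0,N}$, and
\[
\ord_{\delta_S}\theta=2(|S|-2)+\sum_{i<j,\ i,j\in S}e_{ij}.
\]
\end{lemma}

\begin{proof}
A M\"obius transformation of determinant one with denominator $\lambda(z)$ divides $z_i-z_j$ by $\lambda(z_i)\lambda(z_j)$ and $dz_i$ by $\lambda(z_i)^2$. By the hypothesis, the form
\[
\prod_{i<j}(z_i-z_j)^{e_{ij}}\,(dz_1\wedge\dots\wedge dz_N)^{\otimes2}
\]
on the space of $N$ distinct points of $\pp^1$ is therefore $\mathrm{PGL}_2$-invariant. In particular it has no poles there, even where some $z_i=\infty$. Contract both tensor factors with the wedge product of the vector fields $\sum_i z_i^k\,\partial/\partial z_i$, $k=0,1,2$, which generate the action. This trivector is invariant, so the result descends to a form without poles on $\M_{0,N}$. On a slice where any three of the points have fixed finite values, it is a nonzero constant times $\prod(z_i-z_j)^{e_{ij}}(\bigwedge dz_i)^{\otimes2}$, the wedge being over the other points. Hence, up to a constant, $\theta$ does not depend on which three points are fixed, or where.

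Now fix one point of $S$ at $0$, and fix two points outside $S$. Write the other points of $S$ as $t,tu_1,\ldots,tu_{|S|-2}$. Then $t$, the $u_i$ and the free points outside $S$ are local coordinates at a general point of $\delta_S=\{t=0\}$. The wedge of the $dz_i$ vanishes there to order $|S|-2$. The difference $z_i-z_j$ vanishes to order one if $i,j\in S$, and is a unit otherwise.
\end{proof}

We come to the main construction. For a set $T$ of markings, a \emph{balanced product on $T$} is a product of differences $x_i-x_j$, with $i\neq j$ in $T$ and repetitions allowed, in which every index of $T$ occurs exactly $g-1$ times.

\begin{theorem}\label{thm:forms}
Let $n=4g+6$. Choose a partition $\{1,\ldots,n\}=B_1\sqcup B_2\sqcup B_3\sqcup B_4\sqcup T$ with $|B_k|=g$ and $|T|=6$, and a balanced product $Q$ on $T$. Put
\[
P=Q\cdot\prod_{k=1}^4\ \prod_{i<j,\ i,j\in B_k}(x_i-x_j).
\]
Then
\[
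\omega=\frac{P}{y_1\cdots y_n}\;df_1\wedge\dots\wedge df_r\wedge dx_4\wedge\dots\wedge dx_n
\]
is a nonzero regular canonical form on $\Hb_{g,n}$.
\end{theorem}

\begin{proof}
Since $n$ is even, $\omega$ is a nonzero rational canonical form by \eqref{eq:coordinates}. The Jacobian of the $f_j$ with respect to the $w_j$ is $\pm\prod_{j<k}(w_j-w_k)$. Under the maps \eqref{eq:correspondence}, the form $\omega^{\otimes2}$ therefore has the same pullback as the form
\[
\theta=\frac{P^2\prod_{j<k}(w_j-w_k)^2}{\prod_{i,j}(x_i-w_j)}\,(dw_1\wedge\dots\wedge dw_r\wedge dx_4\wedge\dots\wedge dx_n)^{\otimes2}
\]
on $\Mb_{0,n+r}$. The exponents of the factors containing a given $x_i$ add up to $2(g-1)-r=-4$. For a given $w_j$ they add up to $2(r-1)-n=-4$. So Lemma~\ref{lem:order} applies, and by Lemma~\ref{lem:L2} it is enough to show that $\ord_{\delta_S}\theta\geq-1$ for every $S$.

Suppose that $S$ consists of $a$ branch points, $b_k$ points of $B_k$ for $k=1,\ldots,4$, and $c$ points of $T$. Replacing $S$ by its complement if necessary, we may assume that $c\leq3$. Put $b=b_1+\dots+b_4+c$. Discarding the non-negative contribution of $Q$, we get
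\begin{align}
\ord_{\delta_S}\theta&\geq 2(a+b-2)+a(a-1)-ab+\sum_{k=1}^4b_k(b_k-1)\label{eq:order}\\
&=\sum_{k=1}^4\Big(b_k-\frac{a-1}{2}\Big)^2+(a-2)(3-c)+1.\label{eq:square}
\end{align}
If $a\geq2$, then \eqref{eq:square} is positive. If $a=1$, then $b\geq1$ and \eqref{eq:order} is at least $b-2\geq-1$. If $a=0$, then $b\geq2$ and \eqref{eq:order} is at least $2(b-2)\geq0$.
\end{proof}

The ordered case is easier.

\begin{theorem}\label{thm:forms2}
For every balanced product $Q$ on $\{1,2,3,4\}$,
\[
\omega=\frac{Q}{y_1y_2y_3y_4}\;dw_1\wedge\dots\wedge dw_r\wedge dx_4
\]
is a nonzero regular canonical form on $\Hh_{g,4}$.
\end{theorem}

\begin{proof}
The square of $\omega$ is the pullback of the form $\theta$ on $\Mb_{0,4+r}$ with coefficient $Q^2/\prod_{i,j}(x_i-w_j)$. The exponents at each point again add up to $-4$. Let $S$ consist of $a$ branch points and $b$ of the $x_i$, where we may assume $b\leq2$. Lemma~\ref{lem:order} gives
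\[
\ord_{\delta_S}\theta\geq2(a+b-2)-ab=(a-2)(2-b),
\]
which is at least $-1$ because $a+b\geq2$. Now apply Lemma~\ref{lem:L2}.
\end{proof}

\begin{remark}
For $g=2$ the polynomials $P$ of Theorem~\ref{thm:forms} correspond to the perfect matchings of $14$ points, and span a space of dimension $429$. This agrees with the description of $H^{17,0}(\Mb_{2,14})$ in \cite[Thm.~1.1]{CLPW} as the irreducible representation of $S_{14}$ with partition $(2^7)$.
\end{remark}

\section{Adding a marked point}\label{sec:add}

Let $n\geq3$. Let $\pi:X\to Y$ be a morphism of smooth projective varieties that is a birational model of the map $\Hb_{g,n+1}\to\Hb_{g,n}$, or of the map $\Hh_{g,n+1}\to\Hh_{g,n}$, forgetting the last point. We write $x=x_{n+1}$ and omit $\pi^*$ from the notation. The general fibre of $\pi$ is the curve $y^2=f(x)$, and the $w_j$ are algebraic functions on $Y$.

Suppose that $\sigma$ is a nonzero regular $m$-canonical form on $Y$. Locally $\sigma=h\,\nu^{\otimes m}$, where $\nu$ generates $K_Y$ and $h$ is holomorphic. For each quadruple $J=(i,j,k,l)$ of distinct indices in $\{1,\ldots,r\}$, put
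\[
R_J=\frac{(w_i-w_j)(w_k-w_l)}{(x-w_i)(x-w_j)(x-w_k)(x-w_l)},\qquad
\tau_J=h^2R_J^m\,(\nu\wedge dx)^{\otimes2m}.
\]
The form $\tau_J$ does not depend on the choice of $\nu$. It is a nonzero $2m$-canonical form on $X$, with finitely many branches in the unordered case.

\begin{lemma}\label{lem:bounded}
The elementary symmetric polynomials in the forms $\tau_J$ are regular pluricanonical forms on $X$.
\end{lemma}

\begin{proof}
They are symmetric in the $w_j$, so they are rational forms on $X$. It suffices to show that every branch of $\tau_J$ has a bounded coefficient, in local coordinates, near a general point of each prime divisor $D\subset X$.

Suppose that $\pi(D)=Y$. Near a general point of $Y$ the map $\pi$ is smooth, the $w_j$ are holomorphic, and $\tau_J=\sigma^{\otimes2}\otimes(R_J\,dx^{\otimes2})^{\otimes m}$ under $K_X=\pi^*K_Y\otimes K_{X/Y}$. The quadratic differential $R_J\,dx^{\otimes2}$ on $\pp^1$ has simple poles at four branch points and no other poles. Its pullback to the double cover is therefore holomorphic, and $\tau_J$ has no pole along $D$.

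Suppose that $\pi(D)\neq Y$. Put $u_{ij}=(x-w_i)/(x-w_j)$. Since $\nu\wedge dw_i=0$ for all $i$, we have
\[
\tau_J=h^2\,(\nu\wedge d\log u_{ij})^{\otimes m}\otimes(\nu\wedge d\log u_{kl})^{\otimes m}.
\]
We show that $\nu\wedge d\log u$ is bounded for any nonzero algebraic function $u$ on $X$. Take local coordinates $t,s_1,s_2,\ldots$ at a general point of $D=\{t=0\}$. By Puiseux expansion, a branch of $u$ is a rational power of $t$ times an invertible holomorphic function of $t^{1/e},s_1,s_2,\ldots$ for some $e\geq1$. So $d\log u$ is a combination of $dt/t$ and the $ds_i$ with bounded coefficients. On the other hand, $\nu$ pulls back to zero on $D$, because it is a form of degree $\dim Y>\dim\pi(D)$. This means that $\nu=t\alpha+dt\wedge\beta$ with holomorphic forms $\alpha$ and $\beta$. Hence $\nu\wedge dt/t=\alpha\wedge dt$ is holomorphic, and $\nu\wedge d\log u$ is bounded.
\end{proof}

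\begin{proposition}\label{prop:add}
Let $n\geq3$. If $\Kod(\Hb_{g,n})\geq0$, then $\Hb_{g,n+1}$ is of general type. If $\Kod(\Hh_{g,n})\geq0$, then $\Hh_{g,n+1}$ is of general type.
\end{proposition}

\begin{proof}
Choose $\sigma$ as above, and let $E_1,\ldots,E_q$ be the elementary symmetric polynomials in the $\tau_J$. They are regular by Lemma~\ref{lem:bounded}, and $E_q=\prod_J\tau_J$ is nonzero. Fix a root $E_q^{1/q}$. The algebraic functions $\tau_J/E_q^{1/q}$ are the roots of a monic polynomial with coefficients $\pm E_k/E_q^{k/q}$, whose $q$-th powers lie in $F(X)$. So these functions are algebraic over $F(X)$, and so are the quotients $\tau_J/\tau_{J'}=(R_J/R_{J'})^m$.

Given distinct $k,l,l'$, we can choose two further indices $i,j$ because $r\geq6$. Then
\[
\frac{R_{(i,j,k,l)}}{R_{(i,j,k,l')}}=\frac{(w_k-w_l)(x-w_{l'})}{(w_k-w_{l'})(x-w_l)}.
\]
Thus the cross-ratio of $x_{n+1}$ with any three branch points is algebraic over $F(X)$. The field $F(X)$ is preserved by all birational automorphisms of $X$, and in particular by permutations of the marked points. So the same holds for every $x_i$ in place of $x_{n+1}$.

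These cross-ratios generate the function field of $\M_{0,n+1+r}$. Indeed, once $w_1,w_2,w_3$ are moved to $0,1,\infty$, they determine each $x_i$, and then the cross-ratio of $x_1,w_1,w_2,w_j$ determines $w_j$. Hence $F(X)$ has transcendence degree $n+r-2=\dim X$.
\end{proof}

\section{The Kodaira dimension of \texorpdfstring{$\Hb_{g,n}$ and $\Hh_{g,n}$}{the two moduli spaces}}\label{sec:kod}

We first treat the two intermediate cases, proving one inclusion of fields at a time. We regard $\cc(\M_{0,n})$ as a subfield of $\cc(\Hb_{g,n})$ and $\cc(\Hh_{g,n})$ by means of $\rho$ and $\hat\rho$.

\begin{proposition}\label{prop:field}
Let $X=\Hb_{g,n}$ with $n=4g+6$, or $X=\Hh_{g,n}$ with $n=4$. Then $F_m(X)=\cc(\M_{0,n})$ for every $m\geq1$. In particular $\Kod(X)=n-3$.
\end{proposition}

\begin{proof}
Let $i,j,k,l$ be distinct markings. In the unordered case, choose the partition of Theorem~\ref{thm:forms} so that they lie in $T$. In the ordered case let $T=\{1,2,3,4\}$. Divide $T$ into pairs, two of which are $\{i,j\}$ and $\{k,l\}$, and let $Q$ be the $(g-1)$-st power of the product of the corresponding differences. Both $Q$ and
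\[
Q'=Q\cdot\frac{(x_i-x_k)(x_j-x_l)}{(x_i-x_j)(x_k-x_l)}
\]
are balanced products on $T$. By Theorem~\ref{thm:forms} or \ref{thm:forms2} they give regular canonical forms $\omega$ and $\omega'$. The cross-ratio $Q'/Q$ is the quotient of $\omega'\otimes\omega^{\otimes(m-1)}$ by $\omega^{\otimes m}$. Since cross-ratios generate $\cc(\M_{0,n})$, this field is contained in $F_m(X)$.

For the other inclusion, pass to a smooth projective model on which the map to $\Mb_{0,n}$ is a morphism, and let $G$ be a general fibre. We apply Lemma~\ref{lem:quadrics} and Proposition~\ref{prop:fibres}. In the unordered case $G$ is birational to $V_r$, whose canonical bundle is trivial because $n=2r+2$. In the ordered case $G$ is irreducible and is dominated by $(V_1)^r$, which has the same dimension and has trivial canonical bundle because $n=4$. In both cases $h^0(G,mK_G)\leq1$. By adjunction, two nonzero regular $m$-canonical forms on $X$ restrict to nonzero sections of $mK_G$. Their quotient is therefore constant on the general fibre, and so lies in $\cc(\M_{0,n})$.
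\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and \ref{thm3}]
Propositions~\ref{prop:field} and \ref{prop:fibres}, with Lemma~\ref{lem:quadrics}, give Theorem~\ref{thm3} and $\Kod(\Hb_{g,4g+6})=4g+3$. By Proposition~\ref{prop:add} and induction on $n$, the space $\Hb_{g,n}$ is of general type for all $n\geq4g+7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The cases $n\geq4$ follow from Propositions~\ref{prop:field} and \ref{prop:add} in the same way. For $n=3$ the space $\M_{0,3}$ is a point and $V_1$ is a conic, so $\Hh_{g,3}$ is unirational by Proposition~\ref{prop:fibres}. It dominates $\Hh_{g,n}$ for $n\leq3$, so these spaces are unirational too and have Kodaira dimension $-\infty$.
\end{proof}

The quadrics also account for the remaining part of the classification.

\begin{corollary}[\cite{Be,AB}]
The space $\Hb_{g,n}$ is uniruled for $n\leq4g+5$.
\end{corollary}

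\begin{proof}
For $2g+3\leq n\leq4g+5$ the general fibre of $\rho$ is birational to the smooth Fano variety $V_r$, and smooth Fano varieties are uniruled \cite{Mo}. For $n=2g+3$ we have $V_r=\pp^{n-1}$, so $\Hb_{g,n}$ is birational to $\M_{0,n}\times\pp^{n-1}$. This rational variety dominates the spaces with fewer markings.
\end{proof}

\end{document}
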